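\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\K{\mathcal K}
\def\A{\mathcal A}
\def\ep{\varepsilon}
\def\CF{{\rm CF}}
\def\PSS{{\rm PSS}}
\def\Area{{\rm Area}}

\begin{document}
\title[Filling discs and symplectic structure perturbations]{Filling discs and continuity of Floer invariants under symplectic structure perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang proved that, on a closed manifold with $\pi_2=0$, the spectral invariants and the boundary depth of a non-degenerate Hamiltonian satisfy a Lipschitz estimate under perturbations of the symplectic structure, even when the cohomology class changes. We give a short proof. It rests on an elementary observation: every loop of a Floer cylinder bounds a disc whose area is at most an affine function of the energy. The argument needs neither a normalization near the periodic orbits nor an isoperimetric hypothesis. It gives the estimate in the $C^0$-norm, includes degenerate Hamiltonians, and yields constants that depend on the Hamiltonian only through a bound on its differential. A final section shortens the proof of Zhang's upper semicontinuity theorem for general closed manifolds.
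\end{abstract}

\maketitle

\section{Introduction}

The chain complex that Floer \cite{F89} attached to a Hamiltonian $H$ on a closed symplectic manifold $(M,\omega)$ is filtered by the action functional. From this filtration one extracts the spectral invariants $\rho(a,H;\omega)$ (\cite{Sch00}) and the boundary depth $\beta(H;\omega)$ (\cite{Ush13}). Both are Lipschitz in $H$, by a short computation with continuation maps. Their dependence on $\omega$ was studied by Zhang \cite{Zha19}. The difficulty there is that the same computation produces an extra term, the integral of the perturbation over a capping disc, and this term has no obvious bound. The purpose of this paper is to bound it directly.

Throughout, $M$ is closed, $S^1=\R/\Z$, and $\K$ is a field. We fix an $\omega$-compatible almost complex structure $J_*$ and measure everything in the metric $g=\omega(\cdot,J_*\cdot)$. For a $2$-form $\alpha$, put $\|\alpha\|=\max_{|v|,|w|\le1}|\alpha(v,w)|$.

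\subsection{Continuity on aspherical manifolds}
For a contractible loop $\gamma$, let ${\rm Fill}(\gamma)$ be the infimum of the areas of piecewise smooth discs spanning $\gamma$. Define
\[
F(r)=\sup\{{\rm Fill}(\gamma)\mid \gamma\colon S^1\to M\text{ smooth and contractible},\ \|\dot\gamma\|_{L^2}\le r\}.
\]
This is the usual filling function (cf.\ \cite{Gro93}). It is finite on every closed manifold; see Lemma \ref{finite}. Our main result is the following.

\begin{theorem}\label{main}
Suppose that $\pi_2(M)=0$. Let $H\in C^\infty(S^1\times M)$, choose $L>\max|dH_t|$, and put $r=2L+2$. Then every closed $2$-form $\omega'$ with $\|\omega-\omega'\|\le\frac1{8r}$ is symplectic and satisfies
\begin{itemize}
\item[(i)] $|\rho(a,H;\omega)-\rho(a,H;\omega')|\le F(r)\,\|\omega-\omega'\|$ for all non-zero $a\in H_*(M;\K)$;
\item[(ii)] $|\beta(H;\omega)-\beta(H;\omega')|\le 2F(r)\,\|\omega-\omega'\|$.
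\end{itemize}
\end{theorem}

Theorem 1.1 in \cite{Zha19} asserts (i) and (ii) for non-degenerate $H$ and with an unspecified constant. It measures $\omega-\omega'$ by a weighted sum of all the $C^k$-norms. That sum dominates a positive multiple of $\|\omega-\omega'\|$, so Theorem \ref{main} contains Zhang's theorem.

Two ways of controlling the capping term appear in earlier work.

Bae and Frauenfelder (Theorem 2.10 in \cite{BF11}) constructed continuation maps between symplectic forms by estimating each loop of a trajectory separately. For this they use a quadratic isoperimetric inequality, which is an additional hypothesis on the perturbation.

Zhang needs no such hypothesis. He first applies a Moser isotopy to make the two forms agree near all periodic orbits, and shows that no new orbits appear (Section 3 in \cite{Zha19}). He then uses a lower bound of L\^e and Ono \cite{LO95} for the gradient of the action away from the orbits (Section 4 in \cite{Zha19}). Estimates of the same kind were used by Benedetti and Ritter \cite{BR20} and by Groman and Merry \cite{GM18}.

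Our proof keeps the continuation maps of \cite{BF11} and \cite{Zha19} and replaces the estimate. To fill a loop of a trajectory $u$, we follow $u$ until the first time its $L^2$-speed is at most $1$. The cylinder swept out has area at most $rE(u)$, where $E(u)$ is the energy. The loop we reach has length at most $r$, so it can be filled with area $F(r)$. The periodic orbits play no role in this argument. Neither does the growth of $F$, which is evaluated at a single point. The device of waiting for the first slow time is borrowed from the bound on the Lagrange multiplier due to Cieliebak and Frauenfelder (Section 3 in \cite{CF09}).

\subsection{Semicontinuity on general manifolds}
For an arbitrary closed $M$, Zhang introduced the following set-up to handle the change of Novikov rings. Let $H$ be non-degenerate for $\omega$, and let $U$ be an open neighborhood of its contractible $1$-periodic orbits. Let $\Delta\ni\omega$ be a small convex polytope of closed $2$-forms, all equal to $\omega$ on $U$. The Floer complexes of all $\sigma\in\Delta$ are then defined over one ring $\Lambda_\Delta$. They give spectral invariants $\rho_\sigma(a,H)$ for $a\in H_*(M;\K)\otimes\Lambda_\Delta$.

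Here the definitions themselves require a treatment of sphere bubbling. As in \cite{Zha19}, we take this for granted; the assumption is stated in Section \ref{sec-var}, and Theorem \ref{main} does not use it.

\begin{theorem}\label{semi}
In this set-up there is an $\ep_0>0$, depending on $g$, $\omega$, $H$ and $U$, such that if $\Delta$ has diameter at most $\ep_0$, then $\sigma\mapsto\rho_\sigma(a,H)$ is upper semicontinuous on $\Delta$ for every $a$.
\end{theorem}

Semicontinuity at $\sigma=\omega$ is Theorem 1.9 in \cite{Zha19}. For this result we do use the idea of L\^e and Ono. The simplification is that all the $\rho_\sigma$ can be computed in a single complex, where they appear as an infimum of continuous functions of $\sigma$. This replaces Section 8 of \cite{Zha19}.

\subsection{Outline of the paper}
Section \ref{sec-pre} fixes conventions and states the standard Floer theory that we use. Section \ref{sec-energy} contains the filling argument and the resulting energy estimate. Theorem \ref{main} is proved in Section \ref{sec-proof}, and Theorem \ref{semi} in Section \ref{sec-var}. No result of \cite{Zha19} is used.

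\section{Preliminaries}\label{sec-pre}

Until the end of Section \ref{sec-proof} we assume that $\pi_2(M)=0$. The numbers $L$ and $r=2L+2$ are as in Theorem \ref{main}.

\subsection{Floer chain complex}
Let $\sigma$ be a closed $2$-form with $\|\sigma-\omega\|\le\frac14$, and write $\sigma=g(B\,\cdot,\cdot)$. The skew-adjoint operator $B$ is within $\frac14$ of the isometry $J_*$, so its singular values are at least $\frac34$. Hence $\sigma$ is symplectic, and the vector field $X_H^\sigma$ defined by $\sigma(\cdot,X^\sigma_H)=dH_t$ satisfies $|X^\sigma_H|\le2|dH_t|$.

The structure $J_\sigma=B(-B^2)^{-1/2}$ is $g$-orthogonal and $\sigma$-compatible. It depends smoothly on $\sigma$ and satisfies $\sigma(v,J_\sigma v)\ge\frac34|v|^2$. We always choose $\sigma$-compatible structures $J$ in a small fiberwise ball around $J_\sigma$, on which
\begin{equation}\label{J}
|Jv|\le2|v|\qquad\text{and}\qquad\sigma(v,Jv)\ge\tfrac12|v|^2 .
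\end{equation}
This leaves room for generic perturbations and for interpolation between choices.

The action of a contractible loop $\gamma$ with spanning disc $w$ is
\[
\A_{H,\sigma}(\gamma)=-\int_{D^2}w^*\sigma+\int_0^1H(t,\gamma(t))\,dt .
\]
It does not depend on $w$, because $\pi_2(M)=0$. If $H$ is non-degenerate for $\sigma$ and $J=(J_t)$ is regular, the Floer complex $\CF(H;\sigma)$ is the $\K$-vector space spanned by the finitely many contractible $1$-periodic orbits of $X^\sigma_H$. For a chain $c$, let $\ell_\sigma(c)$ be the largest action of an orbit occurring in $c$, with $\ell_\sigma(0)=-\infty$.

\subsection{Homotopies of Floer data}
\begin{dfn}\label{hom}
A \emph{homotopy} is a smooth family $(\omega_s,H_s,J_s)_{s\in\R}$, constant near $\pm\infty$, with the following properties:
\begin{itemize}
\item $\omega_s$ is closed and $\|\omega_s-\omega\|\le\frac14$;
\item $H_s\in C^\infty(S^1\times M)$ and $|dH_{s,t}|<L$;
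\item each $J_{s,t}$ is $\omega_s$-compatible and satisfies \eqref{J} with $\sigma=\omega_s$.
\end{itemize}
Both ends are regular non-degenerate Floer data, except that we also allow a \emph{closed} negative end, on which $H_s=0$ and $J_{s,t}$ does not depend on $t$. We put
\[
V=\int_\R\|\partial_s\omega_s\|\,ds,\qquad h=\int_\R\max_{S^1\times M}|\partial_sH_s|\,ds .
\]
\end{dfn}

Write $X_s=X^{\omega_s}_{H_s}$. A \emph{trajectory} is a smooth map $u\colon\R\times S^1\to M$, with contractible loops $u_s=u(s,\cdot)$, such that
\begin{equation}\label{floer}
\partial_su+J_{s,t}(u)\bigl(\partial_tu-X_s(t,u)\bigr)=0
\end{equation}
and
\[
E(u)=\int_\R e(s)\,ds<\infty,\qquad\text{where } e(s)=\int_0^1|\partial_su(s,t)|^2\,dt .
\]
By \eqref{J}, $E(u)$ is uniformly comparable to the usual energy. The loops $u_s$ converge to periodic orbits $\gamma_\pm$ as $s\to\pm\infty$. At a closed end, $\gamma_-$ is a point, over which $u$ extends smoothly. We require this point to lie on the unstable manifold of a critical point of a fixed Morse--Smale pair, and we regard the Morse complex as the complex of that end.

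We use the standard construction of continuation maps and PSS maps (Section 3 in \cite{Sal99}, and \cite{PSS96}; see \cite{FH93} for signs) in the following form. \emph{Suppose that the energy of trajectories is uniformly bounded over the homotopies involved, including all neck lengths in {\rm(F2)}.} Then, after arbitrarily small perturbations of $(H_s,J_s)$ over a bounded interval of $s$, the following hold.
\begin{itemize}
\item[(F1)] Counting the rigid trajectories of a homotopy gives a chain map between the complexes of its ends. A constant homotopy gives the identity.
\item[(F2)] Concatenating two homotopies along a sufficiently long neck gives the composition of their chain maps.
\item[(F3)] Consider a path of homotopies, parametrized by $\lambda\in[0,1]$, whose ends are fixed; the data on a closed end may vary. Counting rigid pairs $(\lambda,u)$ gives a chain homotopy between the maps at $\lambda=0$ and $\lambda=1$.
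\end{itemize}
The references take $\omega_s$ constant, in which case the energy bound is automatic. Once that bound is assumed, their proofs apply unchanged, for the following reasons. Equation \eqref{floer} involves only $J_s$ and $X_s$. On the ends and necks, where breaking and gluing take place, it is the usual Floer equation. Finally, a bubble would be a sphere of positive $\omega_s$-area for some $s$, and there are none. The same reduction to an energy bound is made in \cite{BF11} and \cite{Zha19}.

\subsection{Some symplectic invariants}
Fix a non-decreasing smooth function $\kappa$ with $\kappa=0$ on $(-\infty,0]$ and $\kappa=1$ on $[1,\infty)$. The homotopy with $\omega_s=\sigma$ and $H_s=\kappa(s)H$ induces the isomorphism $\PSS^\sigma$ from $H_*(M;\K)$ to the homology of $\CF(H;\sigma)$. For $a\ne0$, the spectral invariant is
\[
\rho(a,H;\sigma)=\inf\{\ell_\sigma(c)\mid \partial c=0,\ [c]=\PSS^\sigma(a)\}.
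\]
The boundary depth $\beta(H;\sigma)$ is the least $b\ge0$ such that every boundary $x$ has a primitive $y$ with $\ell_\sigma(y)\le\ell_\sigma(x)+b$.

For fixed $\sigma$, both invariants are independent of the auxiliary choices and are Lipschitz in $H$ for the $C^0$-norm (\cite{Sch00}, \cite{Ush13}). They are extended to degenerate $H$ by continuity.

\section{Energy estimations}\label{sec-energy}

The required energy bound and the shift of the filtration both come from one inequality. Let $\A_\pm$ denote the action functionals at the two ends of a homotopy. At a closed end, $\A_-(\gamma_-)=0$.

\begin{prop}\label{energy}
If a homotopy has $V\le\frac1{4r}$, then each of its trajectories satisfies
\[
\A_+(\gamma_+)-\A_-(\gamma_-)\le-\tfrac14E(u)+F(r)V+h .
\]
\end{prop}

We first prove two lemmas. The first is well known.

\begin{lemma}\label{finite}
$F(r)<\infty$.
\end{lemma}

\begin{proof}
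The loops in the definition of $F(r)$ satisfy $d(\gamma(t),\gamma(t'))\le r|t-t'|^{1/2}$. By the Arzel\`a--Ascoli theorem, there are finitely many of them, $\gamma_1,\dots,\gamma_N$, such that any other one, $\gamma$, is uniformly within half the injectivity radius of some $\gamma_j$. The geodesic homotopy $f(\tau,t)$ from $\gamma_j$ to $\gamma$ satisfies $|\partial_\tau f|\le c$ and $|\partial_tf|\le c(|\dot\gamma_j|+|\dot\gamma|)$, with $c$ depending only on $(M,g)$. Therefore ${\rm Fill}(\gamma)\le2c^2r+\max_j{\rm Fill}(\gamma_j)$.
\end{proof}

\begin{lemma}\label{fill}
Every trajectory $u$ satisfies ${\rm Fill}(u_{s_0})\le F(r)+rE(u)$ for all $s_0\in\R$.
\end{lemma}

\begin{proof}
Equation \eqref{floer} says that $\partial_tu=J_{s,t}\partial_su+X_s$, so
\begin{equation}\label{speed}
|\partial_tu|\le2|\partial_su|+2L .
\end{equation}
The function $e$ is continuous and integrable, so there is a smallest $s_1\ge s_0$ with $e(s_1)\le1$. By \eqref{speed}, $\|\partial_tu_{s_1}\|_{L^2}\le2+2L=r$. Hence ${\rm Fill}(u_{s_1})\le F(r)$.

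On $[s_0,s_1)$ we have $e>1$, and so $\sqrt e\le e$. By \eqref{speed} and the Cauchy--Schwarz inequality,
\begin{align*}
\Area\bigl(u|_{[s_0,s_1]\times S^1}\bigr)&\le\int_{s_0}^{s_1}\!\!\int_0^1|\partial_su|\,|\partial_tu|\,dt\,ds\\
&\le\int_{s_0}^{s_1}\bigl(2e+2L\sqrt e\,\bigr)\,ds\le rE(u).
\end{align*}
Attaching this cylinder to the discs spanning $u_{s_1}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
Choose a disc $w_-$ spanning $\gamma_-$, and let $w_s=w_-\#\,u|_{(-\infty,s]\times S^1}$. For every closed $2$-form $\sigma$,
\begin{equation}\label{der}
\frac{d}{ds}\int_{D^2}w_s^*\sigma=\int_0^1\sigma(\partial_su,\partial_tu)\,dt .
\end{equation}
Since $dH_s(\partial_su)=\omega_s(\partial_su,X_s)$ and $\partial_tu-X_s=J_{s,t}\partial_su$, we obtain
\begin{align*}
\frac{d}{ds}\A_{H_s,\omega_s}(u_s)={}&-\int_0^1\omega_s(\partial_su,J_{s,t}\partial_su)\,dt\\
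&-\int_{D^2}w_s^*(\partial_s\omega_s)+\int_0^1(\partial_sH_s)(t,u)\,dt .
\end{align*}
By \eqref{J}, the first term is at most $-\frac12e(s)$. The form $\partial_s\omega_s$ is closed and $\pi_2(M)=0$, so the second term may be computed on \emph{any} disc spanning $u_s$. By Lemma \ref{fill}, it is at most $\|\partial_s\omega_s\|\,(F(r)+rE(u))$. Integrating over $s$ gives
\[
\A_+(\gamma_+)-\A_-(\gamma_-)\le-\tfrac12E(u)+V\bigl(F(r)+rE(u)\bigr)+h .
\]
The proposition follows because $rV\le\frac14$.
\end{proof}

Each end has finitely many generators. So Proposition \ref{energy} bounds the energy uniformly over any family of homotopies with fixed ends, $V\le\frac1{4r}$ and bounded $h$. Neither $V$ nor $h$ changes when a neck is lengthened. Hence (F1)--(F3) apply to all such families.

\section{Proof of Theorem \ref{main}}\label{sec-proof}

Put $\ep=\|\omega-\omega'\|\le\frac1{8r}$. The next lemma provides a quasiequivalence, in the sense of \cite{UZ16}, that respects the PSS maps.

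\begin{lemma}\label{qe}
Suppose that $H$ is non-degenerate for both $\omega$ and $\omega'$, and let $\delta>F(r)\ep$. Then there are chain maps
\[
\Phi\colon\CF(H;\omega)\to\CF(H;\omega'),\qquad\Psi\colon\CF(H;\omega')\to\CF(H;\omega)
\]
with the following properties.
\begin{itemize}
\item[(a)] $\Phi$ and $\Psi$ raise the filtration by at most $\delta$.
\item[(b)] $\Psi\Phi$ and $\Phi\Psi$ are chain homotopic to the identity, by chain homotopies that raise the filtration by at most $2\delta$.
\item[(c)] $\Phi_*\circ\PSS^\omega=\PSS^{\omega'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta=\delta-F(r)\ep>0$. Define $\Phi$ by the homotopy with $\omega_s=\omega+\kappa(s)(\omega'-\omega)$ and $H_s=H$, perturbed so slightly that $h<\eta$. Define $\Psi$ in the same way, with $\omega$ and $\omega'$ exchanged. Both homotopies have $V=\ep$, so (F1) applies, and Proposition \ref{energy} gives (a).

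By (F2), $\Psi\Phi$ is defined by a concatenated homotopy with $V=2\ep\le\frac1{4r}$ and $h<2\eta$. Join it to the constant homotopy by interpolating $(\omega_s,H_s)$ linearly. The bounds $V\le2\ep$ and $h<2\eta$ hold along this path, and they survive a small perturbation of $(H_s,J_s)$. By (F3) we obtain a chain homotopy from $\Psi\Phi$ to the identity. By Proposition \ref{energy}, it raises the filtration by at most $2F(r)\ep+2\eta=2\delta$. The same argument applies to $\Phi\Psi$, which proves (b).

By (F2) again, $\Phi_*\circ\PSS^\omega$ is induced by a concatenated homotopy with a closed end and $V=\ep$. Join it to the homotopy defining $\PSS^{\omega'}$ by interpolating $(\omega_s,H_s)$ linearly. Along this path $V\le\ep$ and $h$ is bounded, so (F3) gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each of the two forms, the non-degenerate Hamiltonians are open and dense in $C^\infty(S^1\times M)$. The condition $\max|dH_t|<L$ is open, and the invariants are continuous in $H$. We may therefore assume that $H$ is non-degenerate for both forms. Take $\delta>F(r)\ep$, and let $\Phi,\Psi$ be as in Lemma \ref{qe}.

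If a cycle $c$ represents $\PSS^\omega(a)$, then $\Phi c$ represents $\PSS^{\omega'}(a)$, and $\ell_{\omega'}(\Phi c)\le\ell_\omega(c)+\delta$. Thus $\rho(a,H;\omega')\le\rho(a,H;\omega)+\delta$. Since $\Psi_*=\Phi_*^{-1}$, the same holds with the forms exchanged.

For the boundary depth we repeat the stability argument of \cite{Ush13}. Write $\Psi\Phi-{\rm id}=\partial K+K\partial$ as in (b), and let $x$ be a boundary in $\CF(H;\omega)$. Then $\Phi x$ is a boundary, so $\Phi x=\partial y$ for some $y$ with
\[
\ell_{\omega'}(y)\le\ell_\omega(x)+\delta+\beta(H;\omega').
\]
It follows that $x=\partial(\Psi y-Kx)$ and
\[
\ell_\omega(\Psi y-Kx)\le\ell_\omega(x)+2\delta+\beta(H;\omega').
\]
Thus $\beta(H;\omega)\le\beta(H;\omega')+2\delta$, and again the forms may be exchanged. Letting $\delta$ decrease to $F(r)\ep$ proves (i) and (ii).
\end{proof}

\section{Variant spectral invariants; proof of Theorem \ref{semi}}\label{sec-var}

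We now drop the assumption $\pi_2(M)=0$. In its place we assume that sphere bubbling has been dealt with, so that the Floer differentials and (F1)--(F3) are available one homology class of trajectories at a time, given an energy bound in each class. For the semipositive case, see \cite{HS95} and \cite{PSS96}. It remains to prove the energy bounds, the Novikov finiteness conditions and the filtration estimates.

There is a $\theta\in(0,1]$ such that
\begin{equation}\label{gap}
\text{every contractible loop with }\|\dot\gamma-X_H^\omega(\gamma)\|_{L^2}\le4\theta\text{ lies in }U .
\end{equation}
Indeed, by the Arzel\`a--Ascoli theorem, any sequence of contractible loops for which this norm tends to $0$ has a subsequence converging uniformly to a contractible periodic orbit. Choose $\ep_0>0$ so that
\[
\ep_0\,(2+2L/\theta)\le\tfrac14,\qquad\text{and}\qquad|X_H^\sigma-X_H^\omega|\le\theta\ \text{ whenever }\|\sigma-\omega\|\le\ep_0 .
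\]
Assume that $\Delta$ has diameter at most $\ep_0$. By \eqref{gap}, the contractible orbits of each $\sigma\in\Delta$ lie in $U$, where $\sigma=\omega$. So they are the orbits of $\omega$, and they are non-degenerate.

We recall Zhang's definitions. Let $H_2^S(M)$ be the image of $\pi_2(M)$ in $H_2(M;\Z)/{\rm Tor}$. The ring $\Lambda_\Delta$ consists of the series $\sum_{A\in H_2^S(M)}a_AT^A$ with coefficients in $\K$ such that, for each $\sigma\in\Delta$ and $C\in\R$, only finitely many non-zero terms have $\sigma(A)\le C$.

Let $\CF_\Delta$ be the free $\Lambda_\Delta$-module on the orbits. Its elements are the formal sums of capped orbits $[\gamma,w]$ in which, for each $\sigma\in\Delta$ and $C\in\R$, only finitely many terms have $\A_{H,\sigma}\ge C$. Each $\sigma\in\Delta$ gives a filtration $\ell_\sigma$ as before, a differential $\partial_\sigma$ and a map $\PSS^\sigma$. We check below that the last two are defined over $\Lambda_\Delta$. Finally,
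\[
\rho_\sigma(a,H)=\inf\{\ell_\sigma(c)\mid c\in\CF_\Delta,\ \partial_\sigma c=0,\ [c]=\PSS^\sigma(a)\}.
\]

The following estimate is of the type found in \cite{LO95} and \cite{Zha19}. What matters for us is that it holds for every $\sigma\in\Delta$ at once.

\begin{lemma}\label{all}
Consider a homotopy with all $\omega_s\in\Delta$. Let $m$ be the measure of the set of $s$ for which both $H_s\ne0$ and $\max|X_s-X_H^\omega|>2\theta$. Then every trajectory $u$ and every $\sigma\in\Delta$ satisfy
\[
\A_{H_+,\sigma}([\gamma_+,w_-\#u])-\A_{H_-,\sigma}([\gamma_-,w_-])\le-\tfrac14E(u)+h+m ,
\]
where $H_\pm$ are the Hamiltonians at the ends.
\end{lemma}

\begin{proof}
Put $R(s)=\int_0^1(\omega_s-\sigma)(\partial_su,\partial_tu)\,dt$. By \eqref{der}, \eqref{floer} and \eqref{J},
\[
\frac d{ds}\A_{H_s,\sigma}([u_s,w_s])\le-\tfrac12e(s)+R(s)+\max|\partial_sH_s| .
\]
By \eqref{speed}, $R\le\ep_0(2e+2L\sqrt e)$. If $\sqrt{e(s)}\ge\theta$, this is at most $\frac14e(s)$. If $\sqrt{e(s)}<\theta$, there are three cases.
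\begin{itemize}
\item If $|X_s-X_H^\omega|\le2\theta$ everywhere, then $\|\partial_tu_s-X_H^\omega\|_{L^2}\le4\theta$. By \eqref{gap}, $u_s$ lies in $U$, so $R(s)=0$.
\item If $H_s=0$, then $|\partial_tu|\le2|\partial_su|$, so $R(s)\le2\ep_0e(s)\le\frac14e(s)$.
\item On the remaining set, of measure at most $m$, we have $R(s)\le\ep_0(2\theta^2+2L\theta)\le1$.
\end{itemize}
Integrating over $s$ gives the result.
\end{proof}

A sphere bubble only improves this inequality, since $\sigma(v,J_{s,t}v)\ge(\frac12-2\ep_0)|v|^2\ge\frac14|v|^2$.

\begin{proof}[Proof of Theorem \ref{semi}]
Fix $\sigma\in\Delta$ and $\eta>0$, and take the homotopies from the proof of Lemma \ref{qe} with $\omega'=\sigma$. With small enough perturbations, those defining the differentials, $\Phi$, $\Psi$ and the chain homotopies in (b) have $m=0$. Those defining $\Phi$ and $\Psi$ also have $h<\eta$. Those involving the PSS maps have $m\le1$. In all cases $h$ is bounded.

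By Lemma \ref{all}, for any $\tau\in\Delta$, the trajectories from a given generator to capped orbits with $\A_{H,\tau}\ge C$ have bounded energy. By Gromov compactness, they lie in finitely many homology classes. The lemma also shows that each map raises each $\ell_\tau$ by a bounded amount. So all these maps are defined over $\Lambda_\Delta$, and (F1)--(F3) apply. We obtain homotopy inverse chain maps $\Phi$ and $\Psi$ between $(\CF_\Delta,\partial_\omega)$ and $(\CF_\Delta,\partial_\sigma)$. They intertwine $\PSS^\omega$ and $\PSS^\sigma$, and both raise $\ell_\sigma$ by at most $\eta$. As $\eta$ is arbitrary,
\begin{equation}\label{inf}
\rho_\sigma(a,H)=\inf_{c\in Z}\ell_\sigma(c),
\end{equation}
where $Z$ is the set of $\partial_\omega$-cycles in $\CF_\Delta$ representing $\PSS^\omega(a)$. The set $Z$ does not depend on $\sigma$.

Fix a non-zero $c\in\CF_\Delta$. The action of each term of $c$ is an affine function of $\sigma$. Let $C$ be the minimum over $\Delta$ of one of these functions. Any term whose action reaches $C$ somewhere on $\Delta$ reaches it at a vertex, so there are only finitely many such terms. Hence $\sigma\mapsto\ell_\sigma(c)$ is a maximum of finitely many affine functions, and it is continuous. By \eqref{inf}, $\sigma\mapsto\rho_\sigma(a,H)$ is either identically $-\infty$ or an infimum of continuous functions. It is therefore upper semicontinuous.
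\end{proof}

\end{document}
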